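\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,bm,theorem,cite}

\title{A Short Proof of a Corrected Secrecy Region for\\ Cooperative Relay Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theorembodyfont{\normalfont}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Remark}{Remark}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak\smallskip}
\newcommand{\hY}{\hat{Y}_1}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bhY}{\hat{\mathbf{Y}}_1}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bhy}{\hat{\mathbf{y}}_1}

\begin{document}
\maketitle

\begin{abstract}
We revisit the rate-equivocation region that Ekrem and Ulukus gave for
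the cooperative relay broadcast channel. We show that their
achievability theorem is false as stated: its compression constraint
lacks a term, and it promises a positive secrecy rate on a channel
where none is possible. We give a short, self-contained proof of a
corrected theorem. It covers every distribution in the original
statement, and it gives exactly the original region when the missing
term is restored to the constraint. The proof uses one second-moment
lemma on random hashing and one union bound for each decoder. Finally,
we show that the coefficient of our correction cannot be reduced.
\end{abstract}

\section{Introduction}

A wireless receiver picks up signals that are meant for others, which
makes it both a possible helper and a possible eavesdropper. The two
roles meet in the cooperative relay broadcast channel (CRBC) studied by
Ekrem and Ulukus \cite{EU}. There, a transmitter has a confidential
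message for each of two users, and user 1 may relay for user 2, jam it,
or do both.

Information theoretic secrecy over noisy channels goes back to Wyner
\cite{Wyner} and to Csisz\'ar and K\"orner \cite{CK}. Reference
\cite{Liu} treats the broadcast channel (BC) whose users eavesdrop on
each other, and \cite{HeYener} treats a relay that is not trusted with
the message it forwards. On the side of cooperation, the
compress-and-forward (CAF) scheme of \cite{CoverElGamal} is combined
with Marton's scheme \cite{Marton} in \cite{Tannious}, without secrecy.
References \cite{Xie,NNC} show that the destination in CAF need not
recover the compressed signal.

Several newer proof techniques apply to such problems. References
\cite{MM,Muramatsu} build codes from hash functions. Yassaee, Aref and
Gohari \cite{OSRB} derive many coding theorems from the output
statistics of random binning, including one for a relay channel with an
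external eavesdropper. Likelihood encoders are used in \cite{Goldfeld}
for a BC with a cooperation link and one secret message, and in
\cite{Belzig} for two secret messages without a relay.

Our goal is a simple proof of the main achievability result of
\cite{EU}. This is Theorem~4 there, which contains Theorem~1 there as a
special case.\footnote{Statement numbers refer to the arXiv version of
\cite{EU}. We have not compared it with the journal version.}
{\it Neither theorem can be proved as stated, because both are false.}
The reason is easy to see. Their compression constraint charges nothing
for the part of the compressed signal that describes user 1's own
codeword. Yet it gives credit when that same part is correlated with
user 2's observation. The credit can then be spent on sending
information over a cooperative link that does not exist.

In this paper, we turn this observation into a counterexample, and we
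prove the theorem with a correction term $\Delta$. The term vanishes
precisely under the compression constraint that the code of \cite{EU}
needs. We do not know of an earlier correction, or of another proof of
this region.

The argument in \cite{EU} uses five families of codewords, Wyner-Ziv
binning, and a sequence of covering and packing steps. Its equivocation
analysis is split into cases and rests on a lemma from \cite{Liu}. We
use instead one lemma, whose proof takes a paragraph. It shows that the
transmitter can encode, that user 1 can compress, and that each message
is protected. User 2 never recovers the help signal or the compressed
signal, so its error analysis is a single count. All rates are chosen
explicitly, and none has to be eliminated afterwards. The secrecy
analysis covers all blocks at once and does not depend on which rate
bounds are active.

The method is that of \cite{OSRB}, which is the closest earlier work.
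Lemma~\ref{lem:hash} is its Theorem~1, proved again here. The comparison
of a code with an i.i.d.\ experiment, and the hashing of the source and
relay sequences across blocks, also come from there. The form of
$\Delta$ follows the relay rate in \cite{Xie}. Our contributions are the
counterexample, the corrected region, and its direct derivation.

\section{The Channel Model and Definitions}

The CRBC is a memoryless channel $p(y_1,y_2|x,x_1)$, where $x$ is the
input of the transmitter, $x_1$ is the input of user 1, and $y_j$ is the
output at user $j$. All alphabets are finite, logarithms are binary, and
$[a]^+=\max(a,0)$.

In a code of length $N$, the messages $W_1,W_2$ are independent and
uniform, and the transmitter maps them to $X^N$. User 1 chooses each
input from what it has sent and received earlier. Both nodes may use
private randomness, as they do in the proof in \cite{EU}. User 1 decodes
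$W_1$ from $(Y_1^N,X_1^N)$, and user 2 decodes $W_2$ from $Y_2^N$.

A nonnegative tuple $(R_1,R_2,R_{e,1},R_{e,2})$ is achievable if, for
every $\gamma>0$, there are codes of all large lengths $N$ with
vanishing error probability, with message rates within $\gamma$ of
$R_1$ and $R_2$, and with
\begin{equation}
\frac1N H(W_1|Y_2^N)\geq R_{e,1}-\gamma,\qquad
\frac1N H(W_2|Y_1^N,X_1^N)\geq R_{e,2}-\gamma.
\end{equation}
As usual, the set of achievable tuples is then closed.

\section{An Achievable Scheme}

In the scheme below, $V_1,V_2$ carry the messages, $U$ is the help
signal of user 1, and $\hY$ is its compressed observation. The
randomness of $X_1$ given $U$ is the jamming signal. Each node samples
these variables from their i.i.d.\ distribution, conditioned on
prescribed hash values.

\begin{Theo}\label{thm:main}
Take any distribution of the form
\begin{equation}
p(v_1,v_2)p(x|v_1,v_2)p(u)p(x_1|u)p(\hat y_1|u,v_1,y_1)p(y_1,y_2|x,x_1)
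\label{pdf}
\end{equation}
and let
\begin{equation}
\Delta=\left[I(\hY;X_1,V_1,Y_1|U)-I(\hY,U;Y_2)\right]^+.
\end{equation}
Then every nonnegative tuple with $R_{e,1}\leq R_1$, $R_{e,2}\leq R_2$ and
\begin{align}
R_1&\leq I(V_1;Y_1|X_1)\label{r1}\\
R_2&\leq I(V_2;Y_2,\hY|U)-\Delta\\
R_1+R_2&\leq I(V_1;Y_1|X_1)+I(V_2;Y_2,\hY|U)-I(V_1;V_2)-\Delta\\
R_{e,1}&\leq\left[I(V_1;Y_1|X_1)-I(V_1;Y_2,\hY|V_2,U)-I(V_1;V_2)\right]^+\\
R_{e,2}&\leq\left[I(V_2;Y_2,\hY|U)-I(V_2;Y_1|V_1,X_1)-I(V_1;V_2)-\Delta\right]^+
\label{re2}
\end{align}
is achievable.
\end{Theo}
We prove the theorem in Appendix~\ref{app:main}.

\begin{Remark}
Theorem~4 of \cite{EU} asserts (\ref{r1})-(\ref{re2}) with $\Delta$
deleted, for every distribution (\ref{pdf}) such that
\begin{equation}
I(\hY;Y_1|X_1,V_1,U)\leq I(\hY,U;Y_2).\label{old}
\end{equation}
By the chain rule, $\Delta=0$ if and only if
\begin{equation}
I(\hY;X_1,V_1|U)+I(\hY;Y_1|X_1,V_1,U)\leq I(\hY,U;Y_2).\label{new}
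\end{equation}
Thus we obtain the whole region of \cite{EU} under (\ref{new}). Under
(\ref{old}) alone, we obtain it with a loss
$\Delta\leq I(\hY;X_1,V_1|U)$ in three of the bounds. There is no loss
if $\hY$ is independent of $(X_1,V_1)$ given $U$, that is, if user 1
really does remove its own signals before compressing.
\end{Remark}

\begin{Remark}
The term is dropped in the compression step of Appendix~D of \cite{EU}.
The compression codewords there are drawn from $p(\hat y_1|u)$, and one
of them must be jointly typical with
$(\mathbf{x}_1,\mathbf{v}_1,\mathbf{y}_1)$. This takes rate
$I(\hY;X_1,V_1,Y_1|U)$, whereas only $I(\hY;Y_1|X_1,V_1,U)$ is provided.
\end{Remark}

\begin{Remark}\label{rem:det}
The choice $U=X_1$ gives the corrected form of Theorem~1 of \cite{EU}.
In this case user 1 needs no private randomness; see
Appendix~\ref{app:det}. If in addition $V_1$ is constant and $V_2=X$,
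the bound on $R_2$ is the relay rate of \cite{Xie}.
\end{Remark}

\begin{Remark}
For the Gaussian assignments in Propositions~1 and~3 of \cite{EU},
$\hY$ is independent of $(U,X_1,V_1)$, so (\ref{old}) and (\ref{new})
agree. For the dirty paper assignments in Propositions~2 and~4, $\hY$
and $V_1$ are in general correlated, and the two constraints differ. We
do not examine the outer bounds or the two-sided scheme of \cite{EU}.
\end{Remark}

\section{An Example: A CRBC Without a Cooperative Link}

We next show that $\Delta$ cannot be deleted. Let $X_1$ have a single
possible value. Let $X=(X',X'')$, where $X'$ is a pair of bits and $X''$
is one bit. The outputs are
\begin{align}
Y_1&=(X',\,K)\\
Y_2&=(X',\,X''\oplus K)
\end{align}
where the noise $K$ is a uniform bit, drawn afresh for each channel use.

\begin{Prop}
Every achievable tuple for this channel has $R_{e,2}=0$. However,
Theorems~1 and~4 of \cite{EU} both assert that
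$(R_1,R_2,R_{e,1},R_{e,2})=(2,1,0,1)$ is achievable. Moreover,
Theorem~\ref{thm:main} becomes false if $\Delta$ is replaced by
$\lambda\Delta$ for any $0\leq\lambda<1$, even when (\ref{old}) is
imposed.
\end{Prop}

\begin{proof}
Given the input, each output consists of $X'$ and a uniform bit. Hence
$(W_2,Y_1^N)$ and $(W_2,Y_2^N)$ have the same distribution under any
code. Fano's inequality gives
$H(W_2|Y_1^N,X_1^N)=H(W_2|Y_2^N)=o(N)$, so $R_{e,2}=0$.

Now take $X$ uniform, $U=X_1$, $V_1=X'$, $V_2=X''$ and $\hY=Y_1$. Then
\begin{equation}
I(\hY;Y_1|V_1)=1,\qquad I(\hY;Y_2)=2,\qquad I(\hY;V_1,Y_1)=3.
\end{equation}
So (\ref{old}) holds strictly, and $\Delta=1$. Furthermore,
\begin{equation}
I(V_1;Y_1)=2,\qquad I(V_2;Y_2,\hY)=1,\qquad I(V_2;Y_1|V_1)=I(V_1;V_2)=0.
\end{equation}
With $\lambda\Delta$ in place of $\Delta$, the bounds
(\ref{r1})-(\ref{re2}) therefore admit $(2,1-\lambda,0,1-\lambda)$,
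which is not achievable. The assertion of \cite{EU} is the case
$\lambda=0$.
\end{proof}

\section{Conclusions}

We showed that the achievable region of \cite{EU} needs a correction
when the compressed signal depends on the codeword or the jamming signal
of user 1. With that correction, the region follows from one hashing
lemma and elementary counting. The rate expressions of \cite{EU} stand
unchanged under the constraint (\ref{new}).

\appendix
\section*{Appendices}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

A {\it hash} of rate $\rho$ is a uniformly random function into the
binary strings of length $n\rho$. Its values are called {\it labels}.
We ignore rounding, which changes lengths by $O(1)$ bits.

Two random objects are {\it close} if their total variation distance is
$o(1)$ as $n\to\infty$. Equivalently, they can be coupled so as to
differ with probability $\delta=o(1)$. A string $L$ is {\it nearly
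uniform given} $Z$ if $(L,Z)$ is close to $(\tilde L,Z)$, where
$\tilde L$ is uniform and independent of $Z$. If $(A,Z)$ and
$(\tilde A,\tilde Z)$ are close and $\log|\mathcal{A}|=O(n)$, then
\begin{equation}
\big|H(A|Z)-H(\tilde A|\tilde Z)\big|\leq 1+\delta\log|\mathcal{A}|=o(n),
\label{fano}
\end{equation}
as one sees by conditioning on whether the coupled pairs differ.

\begin{Lem}[\cite{OSRB}]\label{lem:hash}
Let $(\mathbf{S},\mathbf{A}_1,\ldots,\mathbf{A}_k)$ consist of $n$
i.i.d.\ copies of $(S,A_1,\ldots,A_k)$. Let $f_1,\ldots,f_k$ be hashes
of rates $\rho_1,\ldots,\rho_k$, independent of each other and of these
copies. Write $A_J=(A_i)_{i\in J}$. If
$\sum_{i\in J}\rho_i<H(A_J|S)$ for every nonempty $J$, then
$(f_1(\mathbf{A}_1),\ldots,f_k(\mathbf{A}_k))$ is nearly uniform given
$(\mathbf{S},f_1,\ldots,f_k)$.
\end{Lem}

\begin{proof}
Put $M_J=2^{n\sum_{i\in J}\rho_i}$ and $M=M_{\{1,\ldots,k\}}$. Let
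$q(\mathbf{a}|\mathbf{s})$ equal $p(\mathbf{a}|\mathbf{s})$ if
$M_J\,p(\mathbf{a}_J|\mathbf{s})\leq2^{-n\eta}$ for all nonempty $J$,
and let it be zero otherwise. For small $\eta>0$, the law of large
numbers shows that the deleted probability $\tau$ is $o(1)$. Fix
$\mathbf{s}$. For each tuple $m$ of labels, let
\[
Z_m=\sum_{\mathbf{a}}q(\mathbf{a}|\mathbf{s})\,
\mathbf{1}\{f_i(\mathbf{a}_i)=m_i\text{ for all }i\}.
\]
Its mean is $\sum_{\mathbf{a}}q(\mathbf{a}|\mathbf{s})/M$. Two tuples
$\mathbf{a},\mathbf{a}'$ that agree exactly in the components $J$ both
receive $m$ with probability $M_J/M^2$. For $J=\emptyset$ the two events
are independent. Therefore
\[
\mathrm{Var}(Z_m)\leq\sum_{J\neq\emptyset}\frac{M_J}{M^2}
\sum_{\mathbf{a}}q(\mathbf{a}|\mathbf{s})\,p(\mathbf{a}_J|\mathbf{s})
\leq\frac{2^{k-n\eta}}{M^2},
\]
and $\sum_m E|Z_m-EZ_m|\leq2^{(k-n\eta)/2}$. After averaging over
$\mathbf{s}$, restoring the deleted probability adds at most $2\tau$ to
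this $\ell_1$ distance.
\end{proof}

We begin by writing the region in terms of entropies. Define
\[
h_0=H(U)+H(\hY|U,V_1,Y_1),\quad h_1=H(V_1|X_1,Y_1),\quad
h_2=H(V_2|U,\hY,Y_2)+\Delta.
\]
By (\ref{pdf}), we have $\Delta=[H(U,\hY|Y_2)-h_0]^+$. Since $(V_1,V_2)$
is independent of $(U,X_1)$, the bounds (\ref{r1})-(\ref{re2}) read
\begin{gather}
R_1+h_1\leq H(V_1),\quad R_2+h_2\leq H(V_2),\quad
R_1+h_1+R_2+h_2\leq H(V_1,V_2),\label{marton}\\
R_{e,1}+h_1\leq H(V_1|V_2,U,\hY,Y_2)\qquad\text{if }R_{e,1}>0,\label{sec1}\\
R_{e,2}+h_2\leq H(V_2|V_1,U,X_1,Y_1,\hY)\qquad\text{if }R_{e,2}>0.\label{sec2}
\end{gather}
In (\ref{sec2}), we also used the Markov chain
$V_2\to(V_1,X_1,Y_1)\to(U,\hY)$.

Assume $R_1,R_2>0$; zero rates are treated at the end. Fix
$0<\epsilon<\min(R_1,R_2)/7$ and an integer $B\geq2$ with
$B\epsilon\geq\log(|\mathcal{U}||\hat{\mathcal{Y}}_1|)$. We use $B$
blocks of length $n$, so $N=nB$, and let $n\to\infty$. Other lengths are
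reached by adding idle channel uses. We write $\bU(b)$ for block $b$ of
the sequence $\bU$, and similarly for the other variables.

\step{Codebook structure:}

In the {\it ideal experiment}, we draw $N$ i.i.d.\ copies of all the
variables in (\ref{pdf}). We then apply independent hashes to obtain
labels of the following lengths:
\begin{align*}
(F_1(b),W_1(b))&=\varphi_{1,b}(\bV_1(b)),\quad b\leq B,
&& n(h_1+6\epsilon)\text{ and }n(R_1-7\epsilon)\text{ bits},\\
(F_2,W_2)&=\varphi_2(\bV_2),
&& N(h_2+6\epsilon)\text{ and }N(R_2-7\epsilon)\text{ bits},\\
G(b)&=\psi_b(\bhY(b),\bU(b+1)),\quad b<B,
&& n[h_0-\epsilon]^+\text{ bits}.
\end{align*}
Let $F_1,W_1,G$ collect the labels of all blocks. The {\it codebook} $C$
consists of the hashes together with $F_1,F_2,G$.

In the {\it real experiment}, the hashes are drawn in the same way, but
all labels are uniform and independent of each other and of the hashes.
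The messages are $W_1,W_2$, and $C$ is known to every node.

\step{Encoding:}

The conditional distributions below are those of the ideal experiment
for the given hashes. They are arbitrary when the condition has
probability zero.
\begin{enumerate}
\item The transmitter draws $(\bV_1,\bV_2,\bX)$ conditioned on
$(F_1,W_1,F_2,W_2)$, and sends $\bX$.
\item User 1 draws $\bU(1)$ i.i.d.\ from $p(u)$. In block $b$, it passes
$\bU(b)$ through $p(x_1|u)$ and sends the result $\bX_1(b)$.
\item After block $b<B$, user 1 draws $(\bhY(b),\bU(b+1))$ conditioned
on $G(b)$ and on $\bT(b)=(\bU(b),\bV_1(b),\bY_1(b))$. Here it uses its
estimate of $\bV_1(b)$, defined next.
\end{enumerate}

\step{Decoding:}

For variables $A,S$, call a block $\mathbf{a}$ {\it likely given}
$\mathbf{s}$ if $p(\mathbf{a}|\mathbf{s})\geq2^{-n(H(A|S)+\epsilon)}$.
At most $2^{n(H(A|S)+\epsilon)}$ blocks are likely given $\mathbf{s}$.
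In the ideal experiment, the true block is one of them with probability
$1-o(1)$. We bound both error probabilities in that experiment.

\medskip\noindent\textbf{a. User 1.} After block $b$, it looks for the
unique $\mathbf{v}_1$ that has label $F_1(b)$ and is likely given
$(\bX_1(b),\bY_1(b))$. It reads $W_1(b)$ from
$\varphi_{1,b}(\mathbf{v}_1)$. By the union bound, the probability of
not finding $\bV_1(b)$ is at most $o(1)+2^{-5n\epsilon}$.

\medskip\noindent\textbf{b. User 2.} It waits until the last block. Call
a pair $(\bu,\bhy)$ of length-$N$ sequences a {\it path} if, in every
block, $\bu(b)$ is likely given $\bY_2(b)$ and $\bhy(b)$ is likely given
$(\bu(b),\bY_2(b))$. A path {\it survives} if
$\psi_b(\bhy(b),\bu(b+1))=G(b)$ for all $b<B$. User 2 looks for the
unique $\mathbf{v}_2$ with label $F_2$ such that, for some surviving
path, every $\mathbf{v}_2(b)$ is likely given
$(\bu(b),\bhy(b),\bY_2(b))$. It reads $W_2$ from
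$\varphi_2(\mathbf{v}_2)$. The true sequence qualifies with probability
$1-o(1)$.

To count the wrong ones, condition on all the true sequences, which are
independent of the hashes. A path is built by choosing $\bu(1)$, then
the pairs $(\bhy(b),\bu(b+1))$ in order, and then $\bhy(B)$. Given the
earlier choices, there are at most $2^{n(H(U,\hY|Y_2)+2\epsilon)}$
options for the $b$th pair. The true pair has label $G(b)$. Any other
pair has it with probability at most $2^{-n(h_0-\epsilon)}$, and the
$\psi_b$ are independent. Hence the expected number of surviving paths
is at most
\begin{equation}
\big(|\mathcal{U}||\hat{\mathcal{Y}}_1|\big)^n
\big(1+2^{n(\Delta+3\epsilon)}\big)^{B-1}\leq2^{B+N(\Delta+4\epsilon)}.
\end{equation}
Each path admits at most $2^{N(h_2-\Delta+\epsilon)}$ sequences
$\mathbf{v}_2$. A wrong one has label $F_2$ with probability
$2^{-N(h_2+6\epsilon)}$, independently of the $\psi_b$. So the error
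probability is at most $o(1)+2^{B-N\epsilon}$.

\step{Comparison of the two experiments:}

View the ideal sequences as $n$ i.i.d.\ copies of a tuple with one
letter from each block. Put $r_j=R_j+h_j-\epsilon$. Each $\varphi_{1,b}$
has rate $r_1$, and $\varphi_2$ has rate $Br_2$. For a set of $t$ of the
$\varphi_{1,b}$, without or with $\varphi_2$, the conditions of
Lemma~\ref{lem:hash} with constant $S$ are
\[
tr_1<tH(V_1)\quad(t\geq1),\qquad
t(r_1+r_2)+(B-t)r_2<tH(V_1,V_2)+(B-t)H(V_2).
\]
They hold by (\ref{marton}). So $(F_1,W_1,F_2,W_2)$ is nearly uniform
given the hashes. Next, the pair $(\bhY(b),\bU(b+1))$ has entropy $h_0$
per letter given $\bT(b)$. Thus $G(b)$ is either empty or, by
Lemma~\ref{lem:hash}, nearly uniform given $(\bT(b),\psi_b)$.

Now generate both experiments in the order of the encoding steps,
drawing each $G(b)$ just before it is used. In the ideal experiment, the
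pair $(\bhY(b),\bU(b+1))$ and its label depend on the past only through
$(\bT(b),\psi_b)$. The two procedures therefore differ in just two ways:
the real one draws its labels uniformly, and it uses estimates of the
$\bV_1(b)$.

As long as the two runs agree, couple each draw of labels maximally and
all other draws identically. The probability that they first differ at a
given draw of labels is at most the total variation distance of that
draw from uniform, averaged in the ideal experiment. We have just seen
that this is $o(1)$. The probability that they first differ through a
wrong estimate is at most the ideal error probability of user 1. Since
$B$ is fixed, the two experiments are close, jointly in the codebook,
the messages and all the sequences that the code generates. In
particular, the real error probability is $o(1)$.

\step{Equivocation computation:}

Let $e_j=[R_{e,j}-7\epsilon]^+$, which is at most $R_j-7\epsilon$. Let
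$W_1'$ consist of the first $ne_1$ bits of every $W_1(b)$, and let
$W_2'$ consist of the first $Ne_2$ bits of $W_2$. We claim that
\begin{equation}
H(W_1'|\bY_2,C)\geq Ne_1-o(n),\qquad
H(W_2'|\bY_1,\bX_1,C)\geq Ne_2-o(n).\label{equiv}
\end{equation}
By (\ref{fano}), it suffices to prove this in the ideal experiment, and
each bound is trivial if its $e_j$ is zero.

If $e_1>0$, then $(F_1,W_1')$ is obtained by applying to each $\bV_1(b)$
an independent hash of rate $R_{e,1}+h_1-\epsilon$. The remaining hash
bits and the other hashes are independent of these and of the sequences.
By (\ref{sec1}) and Lemma~\ref{lem:hash}, $(F_1,W_1')$ is nearly uniform
given $(\bV_2,\bU,\bhY,\bY_2)$ and all the hashes. Together with $F_1$,
these determine $(\bY_2,C)$. So (\ref{fano}) gives the first bound.

If $e_2>0$, then (\ref{sec2}) and Lemma~\ref{lem:hash} show in the same
way that $(F_2,W_2')$ is nearly uniform given
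$(\bV_1,\bU,\bX_1,\bY_1,\bhY)$ and all the hashes. Together with $F_2$,
these determine $(\bY_1,\bX_1,C)$, which gives the second bound.

In the real experiment, $C$ is independent of the messages, so each
value $c$ defines a code. Add the error probability of this code to the
two nonnegative deficits
\[
e_1-\tfrac1NH(W_1'|\bY_2,C=c),\qquad
e_2-\tfrac1NH(W_2'|\bY_1,\bX_1,C=c).
\]
The sum has mean $o(1)$, so it is $o(1)$ for some $c$. Since $W_j'$ is a
part of $W_j$, that code has rates $R_j-7\epsilon$ and equivocation
rates at least $R_{e,j}-7\epsilon-o(1)$. Letting $\epsilon\to0$ proves
the theorem for $R_1,R_2>0$.

\step{Zero rates:}

If $R_1=R_2=0$, there is nothing to prove. If only $R_2=0$, omit
$\varphi_2$ and the decoder of user 2. Suppose that only $R_1=0$. If
$h_1<H(V_1)$, the tuple is a limit of the tuples
$(\delta,R_2-\delta,0,\min\{R_{e,2},R_2-\delta\})$, which are already
covered. If $h_1=H(V_1)$, omit the $\varphi_{1,b}$ and let $F_1=\bV_1$,
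drawn i.i.d.\ in both experiments, so that user 1 knows $\bV_1$. Now
(\ref{marton}) gives $r_2<H(V_2|V_1)$. By Lemma~\ref{lem:hash},
$(F_2,W_2)$ is nearly uniform given $F_1$ and the hashes, and the rest
of the argument is unchanged. This completes the proof.

\section{Proof of the Claim in Remark~\ref{rem:det}}\label{app:det}

Let $U=X_1$, and let $\Omega$ be the private random seed of user 1.
Write the channel as a function of its inputs and of independent noise.
Let $\Xi$ collect this noise, $C$, the messages and the seed of the
transmitter, so that $\Xi$ is independent of $\Omega$. All channel
inputs and outputs are functions of $(\Xi,\bU)$. The version of $\bT(b)$
that user 1 computes is a function of $\Xi$ and
$\bU(1),\ldots,\bU(b)$. Hence conditioning on $\Omega$ lowers each
entropy in (\ref{equiv}) by at most
\[
I(\Omega;\Xi,\bU)\leq H(\bU|\Xi)\leq n\log|\mathcal{U}|
+\sum_{b<B}H\big(\bhY(b),\bU(b+1)\,\big|\,\bT(b),C\big).
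\]
In the ideal experiment, the $b$th summand is at most
$nh_0-H(G(b)|\bT(b),\psi_b)\leq n\epsilon+o(n)$. By (\ref{fano}), the
same bound holds in the real experiment. The loss is thus at most
$2N\epsilon+o(n)$.

By Markov's inequality, some value of $(C,\Omega)$ has error probability
$o(1)$ and total deficit at most $12\epsilon+o(1)$. With this value
fixed, each input of user 1 is a deterministic function of its past
outputs.

\end{document}
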